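\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Entropy convergence for the anisotropic stable JCIR process]{Entropy convergence and long-time expansions for the anisotropic stable JCIR process}
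\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We strengthen the total variation ergodicity of the subcritical anisotropic stable JCIR process to convergence in relative entropy and in $L^p(\pi)$ for every $p<\infty$, where $\pi$ is the invariant law. No boundary condition is imposed. The rates are governed by an explicit number $\gamma$ built from the drift spectrum and the stability indices. For irreducible drift and immigration with enough moments, the transition kernel has a spectral-type expansion in total variation of every order below $\gamma$ and of no order above $\gamma$. If $-\lambda$ is the leading eigenvalue of the drift, we obtain the exponents $\min\{\lambda,\gamma/p\}$ in $L^p(\pi)$ and $\min\{2\lambda,\gamma\}$ in entropy, and we prove that they cannot be improved in general.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

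A stable JCIR process arises from the Cox--Ingersoll--Ross short-rate model when the Gaussian noise is exchanged for a stable one and a subordinator is added. Friesen and Jin \cite{FJ} studied a version with $m$ interacting coordinates, the \textit{anisotropic stable JCIR process}. It is the unique strong solution in $\R_+^m$ (see \cite{BLP15}) of
\[
 \dd X_k^x(t)=\Big(b_k+\sum_{j=1}^m\beta_{kj}X^x_j(t)\Big)\dd t+\big(\sigma_kX_k^x(t-)\big)^{1/\alpha_k}\dd Z_k(t)+\dd J_k(t),\qquad X^x(0)=x.
\]
The parameters satisfy $b\in\R_+^m$, $\sigma_k>0$ and $\beta_{kj}\ge0$ for $k\ne j$. We label the coordinates so that
\[
 1<\alpha_1\le\dots\le\alpha_m<2.
\]
The noises $Z_1,\dots,Z_m,J$ are independent, and $J$ is a driftless subordinator on $\R_+^m$ with L\'evy measure $\nu$. Each $Z_k$ is a centered stable process with L\'evy measure $n_{\alpha_k}$, where $n_\alpha(\dd z)=\Gamma(-\alpha)^{-1}z^{-1-\alpha}\dd z$ on $(0,\infty)$.

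The process is affine, see \cite{DFS03,BLP15}. For $\xi\in\CC^m$ with $\Re\xi\ge0$, its transition kernel satisfies
\begin{equation}\label{eq:affine}
 \int\ee^{-\la\xi,y\ra}P_t(x,\dd y)=\exp\Big(-\la x,v_t(\xi)\ra-\int_0^tF(v_s(\xi))\,\dd s\Big).
\end{equation}
Here $\la\cdot,\cdot\ra$ is bilinear, $F(\xi)=\la b,\xi\ra+\int(1-\ee^{-\la\xi,z\ra})\nu(\dd z)$, $\Re v_t\geq 0$, and
\begin{equation}\label{eq:riccati}
 \partial_tv_{t,j}=(\beta^\top v_t)_j-\sigma_jv_{t,j}^{\alpha_j},\qquad v_0=\xi.
\end{equation}

The main theorem of \cite{FJ} concerns exponential convergence of $P_t(x,\cdot)$ to the invariant law $\pi$ in total variation. It assumes a condition, called (A) there, which keeps the process off the boundary. We address two further questions. Does the convergence hold in relative entropy, or for the density $\dd P_t(x,\cdot)/\dd\pi$ in $L^p(\pi)$, and at which rate? And how far can $P_t(x,\cdot)-\pi$ be expanded into exponentially decaying modes?

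Convergence in total variation is by now well studied. Li and Ma \cite{LM15} proved it in dimension one by a coupling based on extinction in finite time. Li \cite{L21} extended this coupling to measure-valued processes. In the present model his estimate bounds $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\mathrm{TV}}$ by $C|x-y||\ee^{t\beta}|$ for $t\geq1$, so it is known that (A) is not needed for this distance. Other classes of affine processes are treated in \cite{FJKR,CM26}. These results do not control entropy or $L^p$-norms with $p>1$. An $L^2$ spectral gap for a related model with stable immigration is due to Handa \cite{H14}.

Spectral expansions of branching semigroups in continuous state space go back to Ogura; see \cite{O70} for one type with immigration and \cite{O74} for a class of multi-type processes. Chazal, Loeffen and Patie \cite{CLP18} refined the one-dimensional theory, and a multi-dimensional extension of their method is suggested in \cite[Section 1]{FJ}. In the subcritical case \cite{CLP18} requires a branching mechanism that is analytic at the origin, which excludes stable noise. We show that, for stable noise and irreducible drift in dimension $m\ge2$, expansions in total variation stop at a finite order $\gamma$, and we compute $\gamma$.

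The two questions are linked. The density $\dd P_t(x,\cdot)/\dd\pi$ turns out to be bounded, so an expansion of order $c$ in total variation yields expansions of all orders below $c/p$ in $L^p(\pi)$. To construct the expansion we read \eqref{eq:riccati} as an equation in the convolution algebra of measures. Convolution estimates in the style of Le Cam, the Balakrishnan--Phillips formula for fractional powers, and the change of intensity for Poisson processes are the classical tools that we use.

The results are stated in Section 2, and Section 3 sets up the convolution calculus. Expansions are treated in Section 4, convergence in $L^p$ and entropy in Section 5, and the matching lower bounds in Section 6. Three lemmas on exponential polynomials are proved in the appendix.

\section{Statement of results}

\subsection{Assumptions and the critical order}
Let $-\lambda$ be the largest real part of an eigenvalue of $\beta$. Throughout we assume that $\lambda>0$ and $\int_{|z|>1}\log|z|\,\nu(\dd z)<\infty$. By \cite{JKR} there is then a unique invariant law $\pi$, and its Laplace transform is $\exp(-\int_0^\infty F(v_s(\xi))\dd s)$. We also assume throughout that immigration reaches every coordinate:
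\begin{enumerate}
\item[(B)] For each $k$ there is $j$ with $b_j+\nu(\{z_j>0\})>0$ and $(\ee^\beta)_{kj}>0$.
\end{enumerate}
Condition (A) of \cite{FJ} implies (B), with $j=k$. For irreducible $\beta$, condition (B) only says that $(b,\nu)\ne(0,0)$. If it fails at $k$, then $\pi$ is carried by $\{y_k=0\}$ and $P_t(e_k,\cdot)$ is not. Hence (B) is necessary for the densities below to exist.

For exponential rates we use the condition
\begin{equation}\label{eq:moment}
 \int_{|z|>1}|z|^\kappa\,\nu(\dd z)<\infty\qquad\text{for some }\kappa>0.
\end{equation}
It is necessary as well, see Remark \ref{rem:source}.

Suppose that $\beta$ is irreducible, that is, all entries of $\ee^\beta$ are positive. Then $-\lambda$ is a simple eigenvalue, and we fix strictly positive vectors $u,w$ with
\[
 \beta^\top u=-\lambda u,\qquad\beta w=-\lambda w,\qquad\la u,w\ra=1.
\]
Let $-\lambda_2<-\lambda$ be the largest real part of the other eigenvalues, with $\lambda_2=\infty$ if $m=1$. Consider the $\beta$-invariant spaces $K_0=\{0\}$ and $K_j=\operatorname{span}_{\CC}\{\beta^ne_i: i\le j,\ n\ge0\}$. The \textit{critical order} is
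\begin{equation}\label{eq:gamma}
 \gamma=\min\Big\{\alpha_j\,\frac{\alpha_j\Re\mu-\lambda}{\alpha_j-1}\ :\ 1\le j\le m,\ \ \mu\ne\lambda,\ \ -\mu\text{ is an eigenvalue of $\beta$ on }K_j/K_{j-1}\Big\}.
\end{equation}
Thus $\gamma>\alpha_1\lambda$, and $\gamma=\infty$ exactly when $m=1$. If all indices coincide, or in the generic case $K_1=\CC^m$, then
\begin{equation}\label{eq:generic}
 \gamma=\alpha_1\lambda+\frac{\alpha_1^2}{\alpha_1-1}(\lambda_2-\lambda).
\end{equation}
For reducible $\beta$ we put $\gamma=\alpha_1\lambda$. Under \eqref{eq:moment} we write $\gamma_\kappa=\min\{\gamma,\kappa\lambda\}$. If $\kappa\geq 1$, we set $\tilde b=b+\int z\,\nu(\dd z)$ and $\bar x=-\beta^{-1}\tilde b$.

\subsection{Exponential ergodicity in $L^p$ and in entropy}
Our first main result reads as follows.

\begin{Theorem}\label{th:main}
For all $t>0$ and $x\in\R_+^m$, the law $P_t(x,\cdot)$ has a bounded density $h_t(x,\cdot)$ with respect to $\pi$. As $t\to\infty$, this density tends to $1$ in $L^p(\pi)$ for every $p\in[1,\infty)$, and
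\[
 H_t(x):=\int h_t(x,y)\log h_t(x,y)\,\pi(\dd y)\longrightarrow0.
\]
Assume \eqref{eq:moment} in addition, and let $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] For $0<\rho<\min\{\lambda,\gamma_\kappa/p\}$ there is $C>0$ such that, for all $t\ge1$ and $x\in\R_+^m$,
\[
 \|h_t(x,\cdot)-1\|_{L^p(\pi)}\le C\theta\,\ee^{C\theta^p},\qquad\text{where }\theta=(1+|x|)\ee^{-\rho t}.
\]
In the case $p=2$ one also has $H_t(x)\le C(1+|x|)^2\ee^{-2\rho t}$.
\item[(b)] If $\beta$ is irreducible and $p\lambda<\gamma_\kappa$, then (a) holds with $\rho=\lambda$. Moreover, there is a nonzero $\varphi\in L^p(\pi)$ such that, for every $x$,
\[
 \ee^{\lambda t}\big(h_t(x,\cdot)-1\big)\longrightarrow\la u,x-\bar x\ra\,\varphi\qquad\text{in }L^p(\pi).
\]
\item[(c)] If $\beta$ is irreducible and $2\lambda<\gamma_\kappa$, then
\begin{equation}\label{eq:entropy}
 \ee^{2\lambda t}H_t(x)\longrightarrow\tfrac12\la u,x-\bar x\ra^2\|\varphi\|_{L^2(\pi)}^2.
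\end{equation}
\end{enumerate}
\end{Theorem}

The case $p=1$ is convergence in total variation. Interpolating this case with the boundedness of $h_t$ would give only the exponents $\lambda/p$ in $L^p(\pi)$ and $\lambda$ in entropy.

\begin{Remark}\label{rem:source}
The bound in \cite[Theorem 2.5]{FJ} has the form $C(1+\log(1+|x|))\ee^{-\delta t}$ and is stated under the logarithmic moment alone. Neither feature can be kept. Let $\mathbf 1=(1,\dots,1)$. By \eqref{eq:riccati} there is $C_0$ with $v_{t,j}(\mathbf 1)\ge\ee^{-C_0t}$. Testing with $\ee^{-\la\mathbf 1,y\ra}$ gives
\[
 \|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\ge C^{-1}\Big|\exp\Big(-\la x,v_t(\mathbf 1)\ra+\int_t^\infty F(v_s(\mathbf 1))\dd s\Big)-1\Big|.
\]
For $|x|=\ee^{2C_0t}$ the right side does not tend to zero, which rules out a logarithmic prefactor. For $x=0$ it is at least a positive multiple of $\nu(\{|z|>\ee^{C_0(t+1)}\})$, so exponential convergence forces \eqref{eq:moment}. The proof in \cite{FJ} uses $1\wedge(rs)\le Cr(1+\log(1+s))$, which fails for $s=1/r\to\infty$.
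\end{Remark}

\subsection{Long-time expansions in total variation}
An \textit{exponential polynomial} with values in a Banach space is a finite sum $q(t)=\sum t^n\ee^{-\zeta t}a_{n,\zeta}$ with integers $n\geq 0$. We call the numbers $\zeta\in\CC$ its \textit{exponents}. A function $f$ has an \textit{expansion of order $c>0$} if $\|f(t)-q(t)\|=O(\ee^{-ct})$ as $t\to\infty$ for some such $q$. For irreducible $\beta$, let $\Sigma$ be the additive semigroup generated by the numbers $(\alpha_j-1)\lambda$ and $\mu-\lambda$, where $-\mu$ runs through all eigenvalues of $\beta$. In particular $0\in\Sigma$.

\begin{Theorem}\label{th:expansion}
Assume \eqref{eq:moment} and let $x\in\R_+^m$.
\begin{enumerate}
\item[(a)] The map $t\mapsto P_t(x,\cdot)-\pi$ has an expansion in total variation of every order $c<\gamma_\kappa$. For irreducible $\beta$ its exponents can be taken in $\{n\lambda+\zeta:n\ge1,\ \zeta\in\Sigma\}$.
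\item[(b)] If $\beta$ is irreducible, $m\ge2$ and $\kappa\lambda\ge\gamma$, then there is no expansion in total variation of any order $c>\gamma$, whatever exponents are allowed.
\end{enumerate}
\end{Theorem}

So if $\beta$ is irreducible and $\nu$ has all moments, expansions of every order exist if and only if $m=1$.

\subsection{Optimality of the rates and examples}
The next result shows that $\gamma$ is the true obstruction in Theorem \ref{th:main} as well.

\begin{Theorem}\label{th:sharp}
Let $m\ge2$ and $\nu=0$, let $\beta$ be irreducible, and assume one of the following.
\begin{enumerate}
\item[(i)] No eigenvector of $\beta^\top$ has a zero entry, and $\lambda_2>2\lambda$.
\item[(ii)] All $\alpha_j$ coincide, $\beta=-\lambda_2\mathrm{Id}+\frac{\lambda_2-\lambda}{m}\mathbf 1\mathbf 1^\top$, and $(m-1)(\lambda_2-\lambda)>\lambda$.
\end{enumerate}
Then, for all $p\in[1,\infty)$ and all $x$ with $\la u,x-\bar x\ra\ne0$,
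\[
 \lim_{t\to\infty}\frac{\log\|h_t(x,\cdot)-1\|_{L^p(\pi)}}{t}=-\min\Big\{\lambda,\frac\gamma p\Big\},\qquad
 \lim_{t\to\infty}\frac{\log H_t(x)}{t}=-\min\{2\lambda,\gamma\}.
\]
For no $x$ does $h_t(x,\cdot)$ converge in $L^\infty(\pi)$.
\end{Theorem}

In both cases $\gamma$ is given by \eqref{eq:generic}. Indeed, under (i) the annihilator of $K_1$ contains no eigenvector of $\beta^\top$, so $K_1=\CC^m$.

\begin{Corollary}\label{cor:98}
Let $\beta$ be irreducible and let \eqref{eq:moment} hold with $\kappa>2$. If $\lambda_2>\frac98\lambda$, then \eqref{eq:entropy} holds for every choice of $\alpha_1,\dots,\alpha_m$. The constant $\frac98$ cannot be lowered.
\end{Corollary}

\begin{proof}
For $\alpha\in(1,2)$ we have $\alpha+\frac{\alpha^2}{8(\alpha-1)}-2=\frac{(3\alpha-4)^2}{8(\alpha-1)}\ge0$. Hence $\lambda_2>\frac98\lambda$ implies $\gamma>2\lambda$. If $\lambda<\lambda_2<\frac98\lambda$, take case (ii) of Theorem \ref{th:sharp} with $\alpha_j=\frac43$ and $m$ large. There $\gamma<2\lambda$.
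\end{proof}

\begin{Example}
Let $\nu=0$, $b\neq0$, $\alpha_1=\frac32$ and $\beta=\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$. Then $\lambda=1$, $\lambda_2=3$ and $\gamma=\frac{21}2$. Case (i) applies, and the exact exponent in $L^p(\pi)$ is $\min\{1,\frac{21}{2p}\}$.
\end{Example}

\begin{Example}
In case (ii) take $m=12$, $\alpha_j=\frac43$, $\lambda=1$ and $\lambda_2=\frac{11}{10}$. The total variation distance decays with exponent $1$, but the entropy decays with exponent $\frac{28}{15}<2$. Letting $\lambda_2\downarrow\lambda$ and $m\to\infty$ shows that $\alpha_1\lambda$ is the best entropy exponent depending on $\alpha_1$ and $\lambda$ only.
\end{Example}

Outside cases (i) and (ii), we do not determine the exact $L^p$-exponent of an individual model when $p\lambda>\gamma_\kappa$. For reducible $\beta$ we claim only the upper bounds.

\section{The Riccati equations in the convolution algebra}

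From now on $C$ and $c_*$ are positive constants that may change between lines. Let $\cM$ be the commutative Banach algebra of complex measures on $\R_+^m$, with convolution as product, unit $1=\delta_0$, and the total variation norm $\|\cdot\|$. Integrals of measures are taken setwise. The Laplace transform $U\mapsto\widehat U$ is injective and multiplicative, so identities in $\cM$ may be checked on $\widehat U(\xi)$, $\xi\in\R_+^m$.

Let $\cC$ be the cone of all $U=\|\eta\|\delta_0-\eta$, where $\eta$ is a finite positive measure on $\R_+^m\setminus\{0\}$. We call $\eta$ the L\'evy measure of $U$. Then $\ee^{-U}$ is a compound Poisson law. Consequently, for $U\in\cC$ and $\e>0$,
\begin{equation}\label{eq:resolvent}
 (U+\e)^{-1}=\int_0^\infty\ee^{-\e r}\ee^{-rU}\dd r,\qquad\|(U+\e)^{-1}\|\le\e^{-1},\qquad\|U(U+\e)^{-1}\|\le2.
\end{equation}
For $U\in\cC+[0,\infty)$ and $\alpha\in(1,2)$, define $U^\alpha=\int_0^\infty(\ee^{-zU}-1+zU)n_\alpha(\dd z)$. Its Laplace transform is $\widehat U^\alpha$.

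\begin{Lemma}\label{lem:calculus}
Let $U\in\cC$, let $\e,r>0$, and let $\Gamma\in\cM$ satisfy $\|\Gamma\|\le1$. Then:
\begin{enumerate}
\item[(a)] $\|U^\alpha\Gamma^2\|\le C\|U\Gamma\|^\alpha$, and in particular $\|U^\alpha\|\le C\|U\|^\alpha$.
\item[(b)] $\|U^\alpha-2(U+\e)^\alpha+(U+2\e)^\alpha\|\le C\e^\alpha$.
\item[(c)] $(U+\e)^\alpha=\e^\alpha+UU'$ with $\|U'\|\le C(\|U\|+\e)^{\alpha-1}$.
\item[(d)] $\|U\ee^{-rU}\|\le(\|U\|/r)^{1/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\ee^{-zU}-1+zU=U\int_0^z(1-\ee^{-yU})\dd y=U^2\int_0^z(z-y)\ee^{-yU}\dd y$. After multiplication by $\Gamma^2$ the norm is at most $\min\{2z\|U\Gamma\|,z^2\|U\Gamma\|^2\}$, and integration gives (a). The measure in (b) equals $\int\ee^{-zU}(1-\ee^{-\e z})^2n_\alpha(\dd z)$. In (c) take $U'=\int_0^1\int z(1-\ee^{-z(yU+\e)})n_\alpha(\dd z)\dd y$. For (d), write $U=a(1-\ell)$ with $a=\|U\|/2$ and a probability measure $\ell$. If $N$ is Poisson with mean $ar$, then $U\ee^{-rU}=\E[(a-N/r)\ell^N]$, and $\E|a-N/r|\le(a/r)^{1/2}$.
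\end{proof}

Let $Q_t$ be the transition kernel for $b=0$, $\nu=0$. For $\xi\in\R_+^m$, the function $f(t)=\max_jv_{t,j}(\xi)$ satisfies $f'\le Cf-c_*f^{\alpha_1}$ almost everywhere on $\{f\ge1\}$. Hence $\bar v_{t,j}=\sup_{\xi\in\R_+^m}v_{t,j}(\xi)$ is finite for $t>0$. This is the extinction property behind \cite{LM15,L21}. It makes the infinitely divisible law $Q_t(e_j,\cdot)$ compound Poisson. Its L\'evy measure $L_t^j$ has mass $\bar v_{t,j}$ and first moment $\ee^{t\beta}e_j$. Put
\[
 V_t^j=\bar v_{t,j}\delta_0-L_t^j\in\cC,\qquad V_t[y]=\sum_jy_jV_t^j\quad(y\in\CC^m).
\]
Then $\widehat{V_t^j}=v_{t,j}$, and $Q_t(y,\cdot)=\ee^{-V_t[y]}$ for $y\in\R_+^m$. Since $0\le v_t(\xi)\le\ee^{t\beta^\top}\xi$ on $\R_+^m$, the flow property gives
\begin{equation}\label{eq:decay}
 \|V_t^j\|=2\bar v_{t,j}\le C|\ee^{t\beta}|,\qquad t\ge1.
\end{equation}
Variation of constants in \eqref{eq:riccati} yields, for $1\le r\le t$,
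\begin{equation}\label{eq:duhamel}
 V_t[y]=V_r[\ee^{(t-r)\beta}y]-\sum_i\sigma_i\int_r^t(\ee^{(t-s)\beta}y)_i\,(V_s^i)^{\alpha_i}\dd s.
\end{equation}
Finally, set $F(V_s)=V_s[b]+\int(1-\ee^{-V_s[z]})\nu(\dd z)\in\cC$. Its norm $2F(\bar v_s)$ is integrable at infinity, and \eqref{eq:affine} becomes
\begin{equation}\label{eq:kernel}
 P_t(x,\cdot)=\pi*\exp\Big(-V_t[x]+\int_t^\infty F(V_s)\dd s\Big).
\end{equation}

\section{Long-time expansions of the transition kernel}

\subsection{Proof of Theorem \ref{th:expansion}(a)}
The central step is the following statement.

\begin{Proposition}\label{prop:V}
Each map $t\mapsto V_t^j$ has an expansion in $\cM$ of every order $c<\gamma$. For irreducible $\beta$ the exponents can be taken in $\lambda+\Sigma$.
\end{Proposition}

We first deduce part (a) of the theorem. If an exponentially decaying function has an expansion, then all exponents of that expansion have positive real part. Therefore the class of exponentially decaying functions with an expansion of order $c$ is stable under products, under $f\mapsto\int_t^\infty f(s)\dd s$, and under substitution into a convergent power series without constant term.

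Let $n\geq0$ be the integer with $n<\kappa\le n+1$. For $U\in\cC$, Taylor's formula gives
\[
 \Big\|\ee^{-U}-\sum_{k\le n}\frac{(-U)^k}{k!}\Big\|\le2\min\{\|U\|^n,\|U\|^{n+1}\}.
\]
Thus $F(V_t)$ is a polynomial in $V_t^1,\dots,V_t^m$ without constant term, up to an error $O(\max_j\|V_t^j\|^\kappa)$. By \eqref{eq:decay} and Proposition \ref{prop:V},
\begin{equation}\label{eq:Fexp}
 t\longmapsto\int_t^\infty F(V_s)\dd s\quad\text{has an expansion of every order }c<\gamma_\kappa.
\end{equation}
Now \eqref{eq:kernel} gives Theorem \ref{th:expansion}(a), with the stated exponents. \qed

\subsection{Smoothing by large jumps}
In this subsection $\beta$ is irreducible, so that $\ee^{t(\beta+\lambda)}y\to\la u,y\ra w$. Put $W_t=\ee^{\lambda t}V_t[w]\in\cC$. By \eqref{eq:duhamel},
\begin{equation}\label{eq:W}
 W_t=W_1-\sum_i\sigma_iw_i\int_1^t\ee^{\lambda s}(V_s^i)^{\alpha_i}\dd s.
\end{equation}
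The integrand is $O(\ee^{-(\alpha_1-1)\lambda s})$, so $W_t$ has a limit $W$ in $\cM$. Dominated convergence in \eqref{eq:duhamel} also gives
\begin{equation}\label{eq:first}
 \ee^{\lambda t}V_t^j\longrightarrow u_jW.
\end{equation}

\begin{Lemma}\label{lem:G}
For small $c_0>0$, the element
\[
 G=c_0\sum_j\Big(V_1^j+\int_1^2\int_1^\infty(1-\ee^{-zV_s^j})\,n_{\alpha_j}(\dd z)\,\dd s\Big)\in\cC
\]
satisfies $W_t-G\in\cC$ for all $t\ge2$. In particular $W\ne0$.
\end{Lemma}

\begin{proof}
Fix a Borel set $A\not\ni0$ and let $f(t)=-W_t(A)=\ee^{\lambda t}\sum_iw_iL_t^i(A)$. By \eqref{eq:W},
\[
 f'(t)=\ee^{\lambda t}\sum_i\sigma_iw_i\int_0^\infty\big(Q_t(ze_i,A)-zL_t^i(A)\big)n_{\alpha_i}(\dd z).
\]
We have $Q_t(ze_i,A)\ge z\ee^{-z\bar v_{t,i}}L_t^i(A)$ and $\int z(1-\ee^{-zv})n_\alpha(\dd z)=\alpha v^{\alpha-1}$. Hence $f'\ge-C\ee^{-(\alpha_1-1)\lambda t}f$ on $[1,\infty)$. Using the lower bound for $Q_t$ only when $z<1$, we also get
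\[
 f'(t)\ge-Cf(t)+c_*\sum_i\int_1^\infty Q_t(ze_i,A)\,n_{\alpha_i}(\dd z),\qquad t\in[1,2].
\]
The constants do not depend on $A$. Gronwall's inequality now gives $f(t)\ge-G(A)$ for all $t\ge2$, provided $c_0$ is small.
\end{proof}

We measure the smoothing effect of $G$ by
\[
 [U]_\theta=\sup_{r\ge0}\,(1+r)^\theta\|U\ee^{-rG}\|,\qquad0<\theta<1.
\]

\begin{Lemma}\label{lem:smoothing}
For each $\tau\in(0,1)$ there is $C>0$ such that, for all $j$, all $y\in K_j$ and all $s\ge1$,
\[
 \big[V_1[y]\big]_{\tau/\alpha_j}\le C|y|,\qquad\big[(V_s^j)^{\alpha_j}\big]_\tau\le C\ee^{-\alpha_1\lambda s}.
\]
\end{Lemma}

\begin{proof}
Let $(S_\tau)$ be the statement that $[V_s^j]_{\tau/\alpha_j}\le C\ee^{-\lambda s}$ for all $j$ and all $s\ge1$.

\emph{Step 1: $(S_{1/2})$ holds.} Lemma \ref{lem:calculus}(d) gives $[V_1^j]_{1/2}<\infty$. For $s>1$ the flow property reads $V_s^j=\int(1-\ee^{-V_1[y]})L_{s-1}^j(\dd y)$. Since $1-\ee^{-U}=U\int_0^1\ee^{-zU}\dd z$, we obtain
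\[
 [V_s^j]_{1/2}\le C\int|y|\,L_{s-1}^j(\dd y)\le C\ee^{-\lambda s}.
\]

\emph{Step 2: consequences of $(S_\tau)$.} Lemma \ref{lem:calculus}(a) with $\Gamma=\ee^{-rG/2}$ shows that $(S_\tau)$ implies the second asserted inequality. By \eqref{eq:duhamel} it then also implies
\begin{equation}\label{eq:linear}
 \big[V_s^j-V_1[\ee^{(s-1)\beta}e_j]\big]_\tau\le C\ee^{-\lambda s},\qquad s\ge1.
\end{equation}

\emph{Step 3: improving the exponent.} Assume $(S_\tau)$ and let $\tau'\in(0,1)$ satisfy $\tau'\le\alpha_1\tau$. Fix $j$ and put $\theta=\tau'/\alpha_j\le\tau$. Let $d$ be the dimension of $N_j=\operatorname{span}_\CC\{\beta^ne_j:n\ge0\}$. Choose disjoint nondegenerate compact intervals $I_1,\dots,I_d\subset[1,2]$ such that the vectors $\ee^{(s_k-1)\beta}e_j$ form a basis of $N_j$ whenever $s_k\in I_k$. For $r\ge1$ define the probability measures
\[
 \Gamma_s=r^{-\theta}\int_{r^\theta}^{2r^\theta}\ee^{-zV_s^j}\dd z,\qquad\overline\Gamma_k=\frac1{|I_k|}\int_{I_k}\Gamma_s\,\dd s.
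\]
Integration in $z$ gives $\|V_s^j\Gamma_s\|\le2r^{-\theta}$. Expand $y\in N_j$ in the basis belonging to $(s_1,\dots,s_d)$. By compactness the coefficients are at most $C|y|$, so \eqref{eq:linear} gives
\[
 \|V_1[y]\,\Gamma_{s_1}\cdots\Gamma_{s_d}\,\ee^{-rG}\|\le C|y|(r^{-\theta}+r^{-\tau})\le C|y|r^{-\theta}.
\]
By averaging, the same bound holds with $\overline\Gamma_1\cdots\overline\Gamma_d$ in place of $\Gamma_{s_1}\cdots\Gamma_{s_d}$.

The definition of $G$ shows that $G-c_*r^{-\tau'}\sum_k(1-\overline\Gamma_k)\in\cC$. For $a>0$, the measure $\ee^{-a(1-\overline\Gamma_k)}-\ee^{-a}$ is the product of $\overline\Gamma_k$ and a subprobability measure. Therefore
\[
 \ee^{-rG}=\overline\Gamma_1\cdots\overline\Gamma_d\,\Xi+O\big(\exp(-c_*r^{1-\tau'})\big)\qquad\text{with }\|\Xi\|\le1.
\]
It follows that $\|V_1[y]\ee^{-2rG}\|\le C|y|r^{-\theta}$, that is,
\begin{equation}\label{eq:Nj}
 \big[V_1[y]\big]_{\tau'/\alpha_j}\le C|y|,\qquad y\in N_j.
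\end{equation}
Together with \eqref{eq:linear}, this proves $(S_{\tau'})$.

Since $\alpha_1>1$, finitely many repetitions of Step 3 give $(S_{\tau'})$ and \eqref{eq:Nj} for any prescribed $\tau'<1$. The first asserted inequality follows because $K_j=N_1+\dots+N_j$ and $\alpha_i\le\alpha_j$ for $i\le j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:V}}
Fix $c\in(0,\gamma)$. By Lemma \ref{lem:global}, it suffices to approximate $s\mapsto V_{t+s}^j$ on $[0,2]$, with error $O(\ee^{-ct})$, by exponential polynomials whose exponents and degrees do not depend on $t$. For reducible $\beta$ the function $V_t[\ee^{s\beta}e_j]$ does this, by \eqref{eq:decay} and \eqref{eq:duhamel}.

Let $\beta$ be irreducible. For large $t$ put
\[
 A=V_t[w]=\ee^{-\lambda t}W_t,\qquad\e_j=\ee^{-ct/\alpha_j},\qquad B_j=A+\e_j.
\]
Below, $\delta>0$ is a small constant independent of $t$. Lemma \ref{lem:G} and \eqref{eq:resolvent} give
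\begin{equation}\label{eq:divide}
 \|UB_j^{-1}\|\le C[U]_\theta\,\ee^{\theta\lambda t}\e_j^{\theta-1},\qquad U\in\cM.
\end{equation}
In particular, by Lemma \ref{lem:smoothing}, for each $\tau\in(0,1)$,
\begin{equation}\label{eq:nonlinear}
 \|(V_s^i)^{\alpha_i}B_j^{-1}\|\le C\ee^{-\alpha_1\lambda s}\,\ee^{\lambda t+(1-\tau)ct},\qquad s\ge1.
\end{equation}

\emph{Step 1: the components transversal to $w$ are small.} We claim that
\begin{equation}\label{eq:transversal}
 \|V_t[y]B_j^{-1}\|\le C|y|\ee^{-\delta t}\qquad\text{for }y\in K_j\text{ with }\la u,y\ra=0.
\end{equation}
Let $E_\mu$ be the generalized eigenspace of $\beta$ for $-\mu$. As $K_j$ is invariant, we may assume $0\ne y\in K_j\cap E_\mu$ with $\mu\ne\lambda$. Apply \eqref{eq:duhamel} with $r=1$, and choose $\lambda<\lambda'<\min\{\lambda_2,\alpha_1\lambda\}$. By \eqref{eq:nonlinear}, the integral term contributes at most
\[
 C|y|\exp\big((\lambda-\lambda'+(1-\tau)c)t\big),
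\]
which is sufficient for $\tau$ close to $1$.

For the linear term, let $i\le j$ be minimal with $K_i\cap E_\mu=K_j\cap E_\mu$. Then $-\mu$ is an eigenvalue on $K_i/K_{i-1}$, and $\ee^{(t-1)\beta}y\in K_i$. Use Lemma \ref{lem:smoothing}, \eqref{eq:divide} with $\theta=\tau/\alpha_i$, and $\e_j\ge\e_i$. This gives
\[
 \|V_1[\ee^{(t-1)\beta}y]B_j^{-1}\|\le C|y|\,t^m\exp\Big(\Big[-\Re\mu+\frac{\tau\lambda}{\alpha_i}+\Big(1-\frac\tau{\alpha_i}\Big)\frac c{\alpha_i}\Big]t\Big).
\]
At $\tau=1$ the bracket is negative exactly when $c<\alpha_i(\alpha_i\Re\mu-\lambda)/(\alpha_i-1)$, and this holds by \eqref{eq:gamma}. Taking $\tau$ close to $1$ proves \eqref{eq:transversal}.

\emph{Step 2: normalization.} For $s\in[0,2]$ let $U_j(s)=\ee^{\lambda s}V_{t+s}^j\in\cC$, and define $Y_j$ and $Y_j^0$ by
\[
 U_j(s)=u_jA+B_jY_j(s),\qquad B_jY_j^0(s)=V_t[\ee^{s(\beta+\lambda)}e_j-u_jw].
\]
Then \eqref{eq:duhamel} becomes
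\begin{equation}\label{eq:Y}
 B_jY_j(s)=B_jY_j^0(s)-\sum_i\int_0^sk_{ji}(s,r)\,U_i(r)^{\alpha_i}\dd r,
\end{equation}
where
\begin{equation}\label{eq:k}
 k_{ji}(s,r)=\sigma_i\big(\ee^{(s-r)(\beta+\lambda)}\big)_{ij}\,\ee^{-(\alpha_i-1)\lambda r}.
\end{equation}
Note that $u_jw=\lim_{s\to\infty}\ee^{s(\beta+\lambda)}e_j\in K_j$. Thus \eqref{eq:transversal} gives $\|Y_j^0(s)\|\le C\ee^{-\delta t}$. By \eqref{eq:Y} and \eqref{eq:nonlinear}, the same bound holds for $Y_j(s)$.

\emph{Step 3: replacing the fractional power by a series.} Put $D_i=B_i(A+2\e_i)^{-1}$, so that $\|D_i\|\le\frac32$. We have
\[
 U_i+u_i\e_i=B_i(u_i+Y_i),\qquad U_i+2u_i\e_i=(A+2\e_i)(u_i+D_iY_i).
\]
Since $Y_i$ is small, the $\alpha_i$-th powers of these elements are given by the binomial series, as one checks on Laplace transforms. Lemma \ref{lem:calculus}(b) and $\e_i^{\alpha_i}=\ee^{-ct}$ yield
\[
 U_i^{\alpha_i}=\sum_{n\ge0}d_{i,n}Y_i^n+O(\ee^{-ct}),\qquad d_{i,n}=\binom{\alpha_i}{n}u_i^{\alpha_i-n}\big(2B_i^{\alpha_i}-(A+2\e_i)^{\alpha_i}D_i^n\big).
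\]
By Lemma \ref{lem:calculus}(c) and \eqref{eq:resolvent}, for all $i$ and $j$,
\[
 \|d_{i,n}B_j^{-1}\|\le C^{n+1}\big(\ee^{-ct}\e_j^{-1}+(\|A\|+\e_i)^{\alpha_i-1}\big)\le C^{n+1}\ee^{-\delta t}.
\]
So Lemma \ref{lem:iteration} applies to \eqref{eq:Y}. It provides exponential polynomials $\widetilde Y_j$, with exponents in a fixed finite subset of $\Sigma$ and bounded degrees, such that
\[
 V_{t+s}^j=\ee^{-\lambda s}\big(u_jA+B_j\widetilde Y_j(s)\big)+O(\ee^{-ct}),\qquad s\in[0,2].
\]
This is the required approximation. \qed

\subsection{Proof of Theorem \ref{th:expansion}(b)}
Suppose that an expansion of order $c>\gamma$ exists. Choose an index value $a\in\{\alpha_1,\dots,\alpha_m\}$ and a number $\mu$ at which the minimum \eqref{eq:gamma} is attained. Then $\gamma=a(a\Re\mu-\lambda)/(a-1)$ and $\kappa>a$. Let
\[
 I=\{j:\alpha_j<a\},\qquad I'=\{j:\alpha_j=a\}.
\]

\emph{Step 1: choice of frequencies.} The number $-\mu$ is an eigenvalue on $K_{|I|+|I'|}/K_{|I|}$. Hence there is a nonzero linear form $\ell$ on $K_{|I|+|I'|}$ which vanishes on $K_{|I|}$ and satisfies $\ell\circ\beta=-\mu\ell$. Extend it to $\CC^m$ so that it vanishes on $E_{\mu'}$ for all $\mu'\ne\mu$. As a vector, $\ell$ is then a generalized eigenvector of $\beta^\top$ for $-\mu$, and
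\begin{equation}\label{eq:ell}
 (\ee^{s\beta^\top}\ell)_j=\ee^{-\mu s}\ell_j\ \ (j\in I\cup I'),\qquad\ell_j=0\ \ (j\in I),\qquad\ell_j\ne0\ \text{ for some }j\in I'.
\end{equation}
Fix $c'\in(\gamma,c)$. For $z\in\CC$ with $|z|\le1$ put
\[
 \e=\ee^{-c't/a},\qquad\psi_z=u+\ii\,(z\ell+\overline{z\ell}),\qquad\xi=\e\,\ee^{-t\beta^\top}\psi_z.
\]
Then $\Re\xi=\e\ee^{\lambda t}u>0$. Moreover $|\xi|\le C\e t^m\ee^{t\Re\mu}$, which tends to zero exponentially because $c'/a>\Re\mu$. Write $v_r=v_r(\xi)=\ee^{r\beta^\top}\xi+\chi(r)$. We claim that, for some $\delta>0$ and uniformly in $z$,
\begin{equation}\label{eq:chi}
 |\chi(r)|\le C\ee^{-\delta t}\,\e\ee^{\lambda(t-r)},\qquad0\le r\le t+2.
\end{equation}
As long as $|\chi(r)|\le\e\ee^{\lambda(t-r)}$, we have $|v_{r,j}|\le C\e\ee^{\lambda(t-r)}$ for $j\in I$, by \eqref{eq:ell}. For all $j$ we have $|v_{r,j}|\le C\e t^m\ee^{(t-r)\Re\mu}\le1$. Variation of constants then gives
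\[
 |\chi(r)|\le C\e\ee^{\lambda(t-r)}\Big[(\e\ee^{\lambda t})^{\alpha_1-1}+t^{2m}\e^{a-1}\ee^{(a\Re\mu-\lambda)t}\Big].
\]
The bracket decays exponentially since $c'>\gamma$. As $\chi(0)=0$, a continuity argument proves \eqref{eq:chi} for large $t$.

\emph{Step 2: use of the assumed expansion.} Call a family of functions of $s\in[0,2]$, indexed by $(t,z)$, \textit{tame} if its uniform distance from some finite-dimensional space of exponential polynomials, independent of $(t,z)$, is $o(\e^a)$.

On a small neighborhood of $0$ in $\{\Re\xi\ge0\}$ we may divide the Laplace transform of $P_t(x,\cdot)$ by $\widehat\pi$ and take the logarithm. By \eqref{eq:kernel} and the stability properties noted in Section 4.1, the function $\la x,v_t\ra-\int_t^\infty F(v_r)\dd r$ has an expansion of order $c$, uniformly on this neighborhood. Since $\ee^{-ct}=o(\e^a)$, the family
\[
 s\longmapsto\la x,v_{t+s}\ra+\int_0^sF(v_{t+r})\dd r
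\]
is tame. Here $v_{t+r}=O(\e)$ and $\kappa>a$, so $F(v_{t+r})=\la\tilde b,v_{t+r}\ra+o(\e^a)$.

Let $M(s)=\ee^{s\beta}x+\int_0^s\ee^{r\beta}\tilde b\,\dd r$. Its components are exponential polynomials, and they are positive for $s>0$. Differentiating $r\mapsto\la M(s-r),v_{t+r}\ra$ gives
\[
 \la x,v_{t+s}\ra+\int_0^s\la\tilde b,v_{t+r}\ra\dd r=\la M(s),v_t\ra-\sum_j\sigma_j\int_0^sM_j(s-r)\,v_{t+r,j}^{\alpha_j}\,\dd r.
\]
So the last sum is tame. Its terms with $\alpha_j>a$ are $o(\e^a)$.

Its terms with $j\in I$ are tame as well. To see this, write $v_{t+s,j}=\e\ee^{-\lambda s}(u_j+Y_j(s))$ for $j\in I$. By \eqref{eq:riccati}, \eqref{eq:ell} and \eqref{eq:chi}, Lemma \ref{lem:iteration} applies with order $c'$ and the scalar data
\[
 B_j=\e,\qquad d_{i,n}=\binom{\alpha_i}n\e^{\alpha_i}u_i^{\alpha_i-n},\qquad Y_j^0(s)=\e^{-1}\big(\ee^{s(\beta^\top+\lambda)}\chi(t)\big)_j.
\]
The coordinates outside $I$ only contribute to the error $O(\e^a)=O(\ee^{-c't})$. We obtain $Y_j=\widetilde Y_j+O(\e^{a-1})$ with $\widetilde Y_j=O(\ee^{-\delta t})$. Replacing $Y_j$ by $\widetilde Y_j$ changes $v_{t+s,j}^{\alpha_j}$ by $O(\e^{\alpha_j+a-1})=o(\e^a)$. Truncating the binomial series in $\widetilde Y_j$ at a large fixed degree costs another $o(\e^a)$. This proves tameness.

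Hence the sum over $j\in I'$ is tame. Divide it by $\e^a$ and let $t\to\infty$. By \eqref{eq:chi}, the functions
\[
 g_z(s)=\sum_{j\in I'}\sigma_j\int_0^sM_j(s-r)\Big(\ee^{-\lambda r}u_j+\ii z\ee^{-\mu r}\ell_j+\ii\,\overline{z\ee^{-\mu r}\ell_j}\Big)^a\dd r,\qquad|z|\le1,
\]
all lie in one finite-dimensional space $\cE$ of exponential polynomials.

\emph{Step 3: contradiction.} Apply the Wirtinger derivative $\partial_z^n$ at $z=0$. Since $a$ is not an integer, we find that for every $n$
\[
 \sum_{j\in I'}\sigma_ju_j^a\,\omega_j^n\int_0^sM_j(s-r)\ee^{-\zeta_nr}\dd r\in\cE,\qquad\omega_j=\frac{\ell_j}{u_j},\quad\zeta_n=a\lambda+n(\mu-\lambda).
\]
Let $R_j$ be the Laplace transform of $M_j$, a rational function. For large $n$, the number $\zeta_n$ is an exponent neither of $\cE$ nor of any $M_j$. The coefficient of $\ee^{-\zeta_ns}$ must then vanish:
\[
 \sum_{j\in I'}\sigma_ju_j^a\,\omega_j^nR_j(-\zeta_n)=0.
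\]
The sequences $(n^k\omega^n)_{n\geq n_0}$ with $k\geq0$ and $\omega\ne0$ are linearly independent. After clearing denominators we conclude that, for every $\omega\ne0$,
\[
 \sum_{j\in I':\,\omega_j=\omega}\sigma_ju_j^aR_j\equiv0.
\]
By \eqref{eq:ell} one of these sums is nonempty. It is the Laplace transform of a positive function, which is a contradiction. \qed

\section{Exponential ergodicity in $L^p$ and in entropy}

\subsection{Comparison with the invariant law}
Let $\Lambda_s$ be the L\'evy measure of $F(V_s)$, and put $\Lambda^{>t}=\int_t^\infty\Lambda_s\dd s$ and $\Lambda=\Lambda^{>0}$. By \eqref{eq:affine}, the laws $\pi$ and $P_t(x,\cdot)$, $t>0$, are infinitely divisible without drift. Their L\'evy measures are, respectively,
\begin{equation}\label{eq:levy}
 \Lambda\qquad\text{and}\qquad\Lambda+\sum_jx_jL_t^j-\Lambda^{>t}.
\end{equation}
The first moment of $\Lambda_s$ is $\ee^{s\beta}(b+\int z\,\nu(\dd z))\in[0,\infty]^m$. So (B) gives $\Lambda(\{y_k>0\})>0$ for each $k$. Representing $\pi$ as the law of a Poisson sum, we see that $\pi(\{y\ge x\})>0$ for all $x$, where the order is coordinatewise.

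\begin{Lemma}\label{lem:domination}
For $t>0$ and $x\in\R_+^m$ one has $P_t(x,\cdot)\le C(t,x)\,\pi$, with $\sup_{t\ge1}C(t,x)<\infty$. Moreover, $L_t^j\le C\Lambda$ for all $t\ge1$ and all $j$.
\end{Lemma}

\begin{proof}
For $y\ge x$ we have $P_t(y,\cdot)=P_t(x,\cdot)*Q_t(y-x,\cdot)\ge\ee^{-\la y,\bar v_t\ra}P_t(x,\cdot)$. Integration against $\pi$ over $\{y\ge x\}$ gives the first assertion.

On $\R_+^m\setminus\{0\}$ the flow property gives $\Lambda Q_t=\Lambda^{>t}\le\Lambda$ and $L_1^jQ_{t-1}=L_t^j$. Since $Q_1(y,\cdot)\ge y_j\ee^{-\la y,\bar v_1\ra}L_1^j$, we obtain $\Lambda\ge\Lambda Q_1\ge c_*L_1^j$ there. Applying $Q_{t-1}$ finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:poisson}
Let $g\ge-1$ be bounded and $\Lambda$-integrable. The driftless infinitely divisible law with L\'evy measure $(1+g)\Lambda$ has a density $h$ with respect to $\pi$, and
\[
 \int h\log h\,\dd\pi\le\|g\|_2^2,\qquad\|h-1\|_{L^p(\pi)}\le C\theta\ee^{C\theta^p},\qquad\theta=\|g\|_1+\|g\|_p.
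\]
Here the norms of $g$ refer to $\Lambda$, and $C$ depends only on $p$.
\end{Lemma}

\begin{proof}
Let $\mathcal N$ be a Poisson process with intensity $\Lambda$. The sum of its points has law $\pi$. Weighting by
\[
 \mathcal L=\ee^{-\int g\,\dd\Lambda}\prod_{y\in\mathcal N}(1+g(y))
\]
changes the intensity to $(1+g)\Lambda$, as the Laplace functional shows. Thus $h$ is the conditional expectation of $\mathcal L$ given the sum. By Jensen's inequality it suffices to estimate $\mathcal L$. First,
\[
 \E[\mathcal L\log\mathcal L]=\int\big((1+g)\log(1+g)-g\big)\dd\Lambda\le\|g\|_2^2.
\]
Next let $\Theta=\prod_{y\in\mathcal N}(1+|g(y)|)$. Then
\[
 \E[\Theta^p]=\exp\int\big((1+|g|)^p-1\big)\dd\Lambda\le C\ee^{C\theta^p},\qquad\Theta-1\le\sum_{y\in\mathcal N}\frac{|g(y)|\,\Theta}{1+|g(y)|}.
\]
Recall the Mecke formula $\E\sum_{y\in\mathcal N}f(y,\mathcal N)=\int\E f(y,\mathcal N+\delta_y)\Lambda(\dd y)$ for $f\geq0$, see \cite[Theorem 4.1]{LP}. Together with H\"older's inequality it gives
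\begin{align*}
 \|\Theta-1\|_p^p&\le\int|g(y)|\,\E\big[\Theta\,(\Theta-1+|g(y)|\Theta)^{p-1}\big]\Lambda(\dd y)\\
 &\le C\|g\|_1\|\Theta\|_p\|\Theta-1\|_p^{p-1}+C\|g\|_p^p\|\Theta\|_p^p.
\end{align*}
Hence $\|\Theta-1\|_p\le C\theta\|\Theta\|_p$. It remains to note that $|\mathcal L-1|\le\ee^\theta(\Theta-1)+\ee^\theta-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The bounded density exists by Lemma \ref{lem:domination}. The same lemma shows that
\[
 f_t^j=\frac{\dd L_t^j}{\dd\Lambda}\quad(1\le j\le m),\qquad f_t^0=\frac{\dd\Lambda^{>t}}{\dd\Lambda}
\]
are bounded uniformly in $t\ge1$. Their norms in $L^1(\Lambda)$ are $\bar v_{t,j}$ and $\int_t^\infty F(\bar v_s)\dd s$, which tend to zero. By \eqref{eq:levy}, Lemma \ref{lem:poisson} applies to $P_t(x,\cdot)$ with $g=\sum_jx_jf_t^j-f_t^0$. This proves the convergence in $L^p(\pi)$ and in entropy.

(a) By Proposition \ref{prop:V} and \eqref{eq:Fexp}, the measures $L_t^j$ and $\Lambda^{>t}$ have expansions of every order below $\gamma_\kappa$. We have $F(\bar v_s)\le C|\bar v_s|^{1\wedge\kappa}$ for $s\geq1$, and $\rho<(1\wedge\kappa)\lambda$. So $\ee^{\rho t}f_t^j\to0$ in $L^1(\Lambda)$ for $0\le j\le m$. As $p\rho<\gamma_\kappa$, Lemma \ref{lem:interpolation} gives the same convergence in $L^p(\Lambda)$. Therefore
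\[
 \|g\|_1+\|g\|_p\le C(1+|x|)\ee^{-\rho t},\qquad t\geq1,
\]
and Lemma \ref{lem:poisson} gives (a).

(b) Now $\kappa>1$. By \eqref{eq:first}, $\ee^{\lambda t}F(V_t)\to\la u,\tilde b\ra W$, and $\la u,\tilde b\ra=\lambda\la u,\bar x\ra$. Hence all $\ee^{\lambda t}f_t^j$, $0\le j\le m$, converge in $L^1(\Lambda)$, and the proof of (a) works with $\rho=\lambda$. Moreover, by \eqref{eq:kernel},
\[
 \ee^{\lambda t}\big(P_t(x,\cdot)-\pi\big)\longrightarrow-\la u,x-\bar x\ra\,W*\pi\qquad\text{in }\cM.
\]
So $-W*\pi$ has a density $\varphi$ with respect to $\pi$, and $\varphi\ne0$ because $W\ne0$ and $\widehat\pi>0$. By Theorem \ref{th:expansion}(a) and Lemma \ref{lem:domination}, we may apply Lemma \ref{lem:interpolation} to $h_t(x,\cdot)-1$. It gives the convergence in $L^p(\pi)$.

(c) Write $(1+r)\log(1+r)-r=r^2\phi(r)$. The function $\phi$ is bounded and continuous on $[-1,\infty)$, with $\phi(0)=\frac12$. Then $H_t(x)=\int(h_t-1)^2\phi(h_t-1)\,\dd\pi$, and (c) follows from (b) with $p=2$. \qed

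\section{Optimality of the rates}

The reason for the lower bound is that the direction of a large state reveals the age of the jump which produced it. Jumps older than $t$ occur in equilibrium, but not under $P_t(x,\cdot)$.

\begin{Proposition}\label{prop:sets}
Under the assumptions of Theorem \ref{th:sharp}, let $x\in\R_+^m$ and $c>\gamma$. There are Borel sets $A_t$ with $\pi(A_t)\ge\ee^{-ct}$ for large $t$ and $P_t(x,A_t)=o(\pi(A_t))$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The upper bounds are contained in Theorem \ref{th:main}(a). Apply Jensen's inequality on $A_t$ to the nonnegative convex functions $|r-1|^p$ and $r\log r-r+1$. It shows that both $\|h_t(x,\cdot)-1\|_{L^p(\pi)}^p$ and $H_t(x)$ are at least $(1-o(1))\ee^{-ct}$. Likewise $\|h_t(x,\cdot)-1\|_{L^\infty(\pi)}\ge1-o(1)$. The lower bounds $c_*\ee^{-\lambda t}$ and $c_*\ee^{-2\lambda t}$ follow from Theorem \ref{th:main}(b) with $p=1$ and Pinsker's inequality.
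\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sets}]
Write $\alpha=\alpha_1$ and $\Delta=\lambda_2-\lambda$. In case (i), put $k=2$ and let $\Pi$ be a left eigenvector of $\beta$, written as a row, for an eigenvalue $-\mu$ with $\Re\mu=\lambda_2$. In case (ii), put $k=m$, $\mu=\lambda_2$ and $\Pi=\mathrm{Id}-m^{-1}\mathbf 1\mathbf 1^\top$. In both cases
\[
 \Pi\beta=-\mu\Pi,\qquad(k-1)\Delta>\lambda.
\]
Choose $\e>0$ with $(1+\e)\gamma<c$, and then $\eta>0$ small in terms of $\e$. Set $T=(1+\e)t$ and $R=\ee^{\alpha\Delta T/(\alpha-1)}$. By \eqref{eq:generic},
\begin{equation}\label{eq:R}
 R\ee^{-\Delta T}=R^{1/\alpha},\qquad(R\ee^{\lambda T})^{-\alpha}=\ee^{-\gamma T}.
\end{equation}
We take
\[
 A_t=\big\{y:\ R\le\la u,y\ra\le2R,\ \ |\Pi y|\le R^{1/\alpha+3\eta}\big\}.
\]

\emph{Step 1: small jumps.} Fix a horizon $t_*\in\{t,T\}$ and any starting point. For $r\le t_*$ put
\[
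 S(r)=\ee^{-\lambda(t_*-r)}\la u,X(r)\ra,\qquad D(r)=\ee^{-\mu(t_*-r)}\Pi X(r),\qquad\tau_R=\inf\{r\le t_*:S(r)>4R\}.
\]
Each of $S$ and $D$ is the sum of its initial value, a bounded deterministic drift, and a compensated sum of jumps. A jump of $X$ of size $z$ at time $r$ is said to have \textit{age} $s=t_*-r$, \textit{$S$-weight} $z\ee^{-\lambda s}$ and \textit{$D$-weight} $z\ee^{-\lambda_2s}$. The intensity of such jumps is at most
\begin{equation}\label{eq:intensity}
 C\ee^{\lambda s}S(r-)\sum_jz^{-1-\alpha_j}\,\dd z\,\dd r.
\end{equation}
Up to time $\tau_R$ we have $S(r-)\le4R$. After integration over all ages, the intensity of jumps with weight in $\dd\omega$ is then at most $CR\sum_j\omega^{-1-\alpha_j}\dd\omega$, for either kind of weight.

Let $\omega\ge R^{1/\alpha}$. The number of jumps with weight above $\omega$ has a compensator bounded by $CR\omega^{-\alpha}$, and their sum has a compensator bounded by $C\omega$. The remaining martingale has jumps at most $C\omega$ and predictable variation at most $C\omega^2$. Let $S^{>\omega}$ and $D^{>\omega}$ be the sums of the jumps of $S$ and $D$ up to $t_*\wedge\tau_R$ whose respective weight exceeds $\omega$. Bernstein's inequality for martingales shows that, with probability at least $1-C\exp(-c_*R^\eta)$,
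\begin{equation}\label{eq:small}
 |S(t_*\wedge\tau_R)-S(0)-S^{>\omega}|+|D(t_*\wedge\tau_R)-D(0)-D^{>\omega}|\le R^\eta\omega.
\end{equation}

\emph{Step 2: the mass of $A_t$ under $\pi$.} Variation of constants in \eqref{eq:riccati} gives
\begin{equation}\label{eq:vu}
 v_s(\theta u)=\theta\ee^{-\lambda s}\big(u+O(\theta^{\alpha-1})\big)\qquad\text{as }\theta\downarrow0,\text{ uniformly in }s\ge0.
\end{equation}
Pairing \eqref{eq:riccati} with $\bar x$ and integrating, we get
\[
 -\log\widehat\pi(\theta u)=\theta\la u,\bar x\ra-\sum_j\sigma_j\bar x_j\int_0^\infty v_{s,j}(\theta u)^{\alpha_j}\dd s.
\]
Hence $\widehat\pi(\theta u)-1+\theta\la u,\bar x\ra\sim c_*\theta^\alpha$. For $\alpha\in(1,2)$, the Tauberian theorem \cite[Theorem 8.1.6]{BGT} states that this is equivalent to $\pi(\{\la u,y\ra>r\})\sim c_*r^{-\alpha}$, with another positive constant. By \eqref{eq:R}, the set of $y$ with $\ee^{-\lambda T}\la u,y\ra\in[\frac43R,\frac53R]$ therefore has $\pi$-measure at least $c_*\ee^{-\gamma T}$.

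Start from such a $y$, with horizon $T$. Then $|D(0)|\le CR^{1/\alpha}$. Take $\omega=R^{1/\alpha+\eta}$. With probability tending to one, uniformly in $y$, \eqref{eq:small} holds and no weight exceeds $\omega$ up to time $T\wedge\tau_R$. On this event $\tau_R>T$ and $X(T)\in A_t$. Invariance of $\pi$ gives
\begin{equation}\label{eq:piA}
 \pi(A_t)\ge c_*\ee^{-\gamma T}.
\end{equation}

\emph{Step 3: reaching $A_t$ in time $t$ takes $k$ large jumps.} Now start from $x$, with horizon $t$. For a small fixed $\theta>0$, \eqref{eq:vu} gives $v_s(\theta u)\ge\frac34\theta\ee^{-\lambda s}u$. By the strong Markov property and \eqref{eq:affine},
\[
 \P[\tau_R\le t,\ S(t)\le2R]\le\ee^{2\theta R}\ee^{-3\theta R}.
\]
For integers $1\le n\le t+1$ put
\[
 \omega_n=R^{1-4\eta}\ee^{-\Delta n}=R^{1/\alpha-4\eta}\ee^{\Delta(T-n)}.
\]
For small $\eta$ and large $t$ we have $R^{1/\alpha+3\eta}\le\omega_n\le R$. Consider the event $\{X(t)\in A_t\}$. After discarding a part of probability $o(\ee^{-\gamma T})$, we may assume that $\tau_R>t$ and that \eqref{eq:small} holds for $\omega=R^{1-2\eta}$ and for all $\omega=\omega_n$.

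Since $S(t)\ge R$, some jump has $S$-weight above $R^{1-2\eta}$. Call such a jump \textit{principal}. If its age lies in $[n-1,n]$, then its $D$-weight exceeds $R^{2\eta}\omega_n$.

A sum of fewer than $k$ jumps of $D$ has modulus at least $c_*$ times the sum of their $D$-weights. In case (i) this holds because $\Pi$ has no zero entry. In case (ii) the sum is $\Pi y$ for some $y\in\R_+^m$ with a zero coordinate, and that coordinate of $\Pi y$ equals $-m^{-1}\sum_jy_j$. So if fewer than $k$ jumps had $D$-weight above $\omega_n$, then \eqref{eq:small} would give
\[
 |D(t)|\ge c_*R^{2\eta}\omega_n-R^\eta\omega_n-C>R^{1/\alpha+3\eta},
\]
contradicting $X(t)\in A_t$. Hence, besides the principal jump, there are at least $k-1$ jumps with $D$-weight above $\omega_n$.

\emph{Step 4: counting these configurations.} Fix $n$ and put $q=R\omega_n^{-\alpha}=R^{4\alpha\eta}\ee^{-\alpha\Delta(T-n)}$. Let $N(r)$ count the jumps with $D$-weight above $\omega_n$ up to time $r\wedge\tau_R$. Its compensator is at most $Cq$. So, after any stopping time, the conditional mean number of $l$-element sets of such jumps is at most $(Cq)^l$. We claim that
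\begin{equation}\label{eq:fl}
 f_l(r):=\E\Big[S(r\wedge\tau_R)\binom{N(r)}l\Big]\le Cq^l\ee^{-\lambda(t-r)},\qquad0\le l<k.
\end{equation}
For $l=0$ this follows from the drift $\ee^{-\lambda(t-r)}\la u,b\ra\dd r$ of $S$. At a counted jump of size $z$ and age $s$ we have $S(r)\le4R+Cz\ee^{-\lambda s}$, and $\binom Nl$ increases by $\binom{N(r-)}{l-1}$. The product rule, \eqref{eq:intensity}, localization and Fatou's lemma therefore give
\[
 f_l(r)\le Cq^l\ee^{-\lambda(t-r)}+C\int_0^rf_{l-1}(r')\,\chi(t-r')\,\dd r',\qquad\chi(s)=\ee^{\lambda s}\int_{\omega_n\ee^{\lambda_2s}}^\infty\frac{R+z\ee^{-\lambda s}}{z^{1+\alpha}}\,\dd z.
\]
Since $\int_0^\infty\chi(s)\dd s\le C(R\omega_n^{-\alpha}+\omega_n^{1-\alpha})\le Cq$, induction proves \eqref{eq:fl}.

Consider a principal jump, no later than $\tau_R$ and with age in $[n-1,n]$, together with $l$ counted jumps before it and $k-1-l$ after it. By \eqref{eq:intensity} and \eqref{eq:fl}, the mean number of such configurations is at most
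\[
 Cq^{k-1-l}\int_{n-1}^{n\wedge t}\ee^{\lambda s}f_l(t-s)\,(R^{1-2\eta}\ee^{\lambda s})^{-\alpha}\dd s\le CR^{8k\eta}\,\ee^{-\gamma T}\,\ee^{-\alpha((k-1)\Delta-\lambda)(T-n)}.
\]
Summing over $l<k$ and $n\le t+1$, we obtain
\[
 P_t(x,A_t)\le CR^{8k\eta}\,\ee^{-\alpha((k-1)\Delta-\lambda)\e t}\,\ee^{-\gamma T}+o(\ee^{-\gamma T}).
\]
For small $\eta$ this is $o(\ee^{-\gamma T})$. In view of \eqref{eq:piA}, the proposition follows.
\end{proof}

\appendix

\section{Three lemmas on exponential polynomials}

Let $\cE$ be a finite-dimensional space of scalar exponential polynomials and $\mathcal B$ a Banach space. We write $\cE\otimes\mathcal B$ for the linear combinations of elements of $\cE$ with coefficients in $\mathcal B$. After enlarging $\cE$ without adding exponents, we may assume that it is spanned by all $s^n\ee^{-\zeta s}$ with $n\le N$ and $\zeta$ in a finite set. On $\cE\otimes\mathcal B$, the supremum norm over $[0,1]$ is equivalent to the largest norm of a coefficient.

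\begin{Lemma}\label{lem:global}
Let $f:[1,\infty)\to\mathcal B$. Suppose that for each large $t$ there is $q_t\in\cE\otimes\mathcal B$ with $\sup_{s\in[0,2]}\|f(t+s)-q_t(s)\|\le C\ee^{-ct}$. Then, for every $c'<c$, the function $f$ has an expansion of order $c'$ belonging to $\cE\otimes\mathcal B$.
\end{Lemma}

\begin{proof}
Let $Tq=q(\cdot+1)$. Comparing consecutive windows gives $d_n:=q_{n+1}-Tq_n=O(\ee^{-cn})$. Write $q_n=q_n^-+q_n^+$, according to whether the exponents satisfy $\Re\zeta\le c'$ or $\Re\zeta>c'$. On the second part $\|T^n\|\le C\ee^{-c'n}$, so the recursion gives $q_n^+=O(\ee^{-c'n})$. On the first part $\|T^{-n}\|\le Cn^N\ee^{c'n}$. Hence $q=\lim_nT^{-n}q_n^-$ exists, and
\[
 T^nq-q_n^-=\sum_{k\ge n}T^{n-k-1}d_k^-=O(\ee^{-cn}).
\]
Thus $f(n+s)-q(n+s)=O(\ee^{-c'n})$ uniformly for $s\in[0,1]$.
\end{proof}

\begin{Lemma}\label{lem:interpolation}
Let $\varrho$ be a $\sigma$-finite measure on $\R_+^m$, and let $f_t\in L^1(\varrho)$, $t\ge1$, be uniformly bounded functions. Suppose that the measures $f_t\,\dd\varrho$ have an expansion of order $c$ in $\cM$. If $p\in[1,\infty)$, $0<\rho<c/p$ and $\ee^{\rho t}f_t$ converges in $L^1(\varrho)$, then it also converges in $L^p(\varrho)$.
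\end{Lemma}

\begin{proof}
Let the expansion belong to $\cE\otimes\cM$. There are finitely many points $s_k\in[0,2]$ and functions $\phi_k\in\cE$ such that $q=\sum_kq(s_k)\phi_k$ for all $q\in\cE$. For $s\in[0,2]$, the difference
\[
 f_{t+s}-\sum_k\phi_k(s)f_{t+s_k}
\]
is then $O(\ee^{-ct})$ in $L^1(\varrho)$ and $O(1)$ in $L^\infty(\varrho)$. So it is $O(\ee^{-ct/p})$ in $\mathcal B=L^1(\varrho)\cap L^p(\varrho)$. By Lemma \ref{lem:global}, $f_t=q(t)+o(\ee^{-\rho t})$ in $\mathcal B$ for some $q\in\cE\otimes\mathcal B$. The function $\ee^{\rho t}q(t)$ converges in $L^1(\varrho)$ and takes its values in a finite-dimensional subspace of $\mathcal B$. Hence it converges in $\mathcal B$.
\end{proof}

\begin{Lemma}\label{lem:iteration}
Let $\beta$ be irreducible, $I\subset\{1,\dots,m\}$ and $c,\delta>0$, and let $k_{ji}$ be given by \eqref{eq:k}. Suppose that for all large $t$ and all $i,j\in I$ we are given invertible $B_j\in\cM$, elements $d_{i,n}\in\cM$ for $n\geq0$, and continuous $Y_j,Y_j^0:[0,2]\to\cM$. Assume that $Y_j^0(s)$ is a combination of the entries of $\ee^{s(\beta+\lambda)}$ with coefficients in $\cM$, that
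\[
 \|B_j\|\le C,\qquad\|d_{i,n}B_j^{-1}\|\le C^{n+1}\ee^{-\delta t},\qquad\|Y_j(s)\|+\|Y_j^0(s)\|\le C\ee^{-\delta t},
\]
and that, uniformly in $s\in[0,2]$,
\[
 B_jY_j(s)=B_jY_j^0(s)-\sum_{i\in I}\int_0^sk_{ji}(s,r)\sum_{n\ge0}d_{i,n}Y_i(r)^n\,\dd r+O(\ee^{-ct}).
\]
Then there is a finite-dimensional space $\cE$ with exponents in $\Sigma$, depending only on $\beta$, the $\alpha_i$, $c$ and $\delta$, and there are $\widetilde Y_j\in\cE\otimes\cM$ such that, on $[0,2]$,
\[
 \widetilde Y_j=O(\ee^{-\delta t}),\qquad B_j(Y_j-\widetilde Y_j)=O(\ee^{-ct}).
\]
The same holds with $\CC$ in place of $\cM$.
\end{Lemma}

\begin{proof}
Fix an integer $N\ge c/\delta$. Put $\widetilde Y_j^{(0)}=0$ and
\[
 \widetilde Y_j^{(l+1)}(s)=Y_j^0(s)-\sum_{i\in I}\int_0^sk_{ji}(s,r)\sum_{n\le N}d_{i,n}B_j^{-1}\,\widetilde Y_i^{(l)}(r)^n\,\dd r.
\]
By induction, each iterate is $O(\ee^{-\delta t})$ and is an exponential polynomial. Its exponents lie in a finite subset of $\Sigma$, and neither this subset nor the bound on the degrees depends on $t$ or on the coefficients.

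Let $\epsilon_l=\max_j\sup_s\|B_j(Y_j(s)-\widetilde Y_j^{(l)}(s))\|$, so that $\epsilon_0\le C$. The terms with $n>N$ in the equation for $Y_j$ are $O(\ee^{-ct})$. For the other terms, commutativity gives
\[
 d_{i,n}(Y^n-\widetilde Y^n)=(d_{i,n}B_i^{-1})\,B_i(Y-\widetilde Y)\sum_{k=0}^{n-1}Y^k\widetilde Y^{n-1-k}.
\]
Therefore $\epsilon_{l+1}\le C\ee^{-\delta t}\epsilon_l+C\ee^{-ct}$, and $\widetilde Y_j=\widetilde Y_j^{(N)}$ has the required properties.
\end{proof}

\end{document}
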